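# Flat-brane compactifications in supergravity with any number of vector multiplets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct flat compactifications on $S^2$ of supergravities with scalar manifold $SO(2,n)/SO(2)\times SO(n)$, for every $n\ge3$. The scalars and the metric are given in closed form by hypergeometric functions, and the scalars are not holomorphic. The energy is finite, and the sphere closes either without brane sources or with branes of positive tension. The monodromy is integral and Zariski dense, so the solutions do not come from a smaller coset. We obtain similar solutions for the full $SO(6,n)$ coset of $D=4$, $\mathcal N=4$ supergravity, including the heterotic case $n=22$, and for intersecting five-branes in eight dimensions.

## 1. Introduction

A codimension-two brane can stay flat whatever its tension, because the tension is absorbed by a deficit angle [1]. The gradient energy of scalar fields acts in the same way, and it closes the transverse plane into a sphere when it reaches $4\pi$ in Planck units. For the non-compact scalar manifolds of supergravity, the basic examples are the teardrop [2] and the stringy cosmic string [3]. The latter has finite energy because its scalar is single-valued only up to integer duality transformations.

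Kehagias and Mattheopoulou [4] constructed solutions of the second kind, with and without branes, for the cosets $SO(2,n)/SO(2)\times SO(n)$. Their holomorphic ansatz requires explicit modular forms, which restricted them to $n\le3$. The local supersymmetric solution is known for any number of vector multiplets [5]. Global solutions were later obtained from genus-two and K3 fibrations [6, 7, 8]. The furthest-reaching construction we know is that of Braun, Fucito and Morales [7], with $n$ up to 18 and examples worked out for $n=2,3$. Projective K3 fibres cannot give more than $n=19$, and replacing them by cubic fourfolds would give $n=20$.

Here we remove the restriction on $n$ by giving up holomorphy. We consider $SO(p,n)/SO(p)\times SO(n)$ with any $n>p$ in one of the following cases, where $q$ is odd.

| case | $p$ | $n$ | $m_0$ |
|---|---|---|---|
| I | $2q$ | even | 6 |
| II | $2q$ | odd | 2 |
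| III | $q$ | even | 8 |

Choose a rational function $t(z)$ of degree $1\le m\le m_0$. Choose also brane tensions $0<T_i<2\pi$ with $\sum T_i=4\pi(1-m/m_0)$, so that there are no branes when $m=m_0$. We prove that there is an explicit solution on $M^{D-2}\times S^2$, with $M^{D-2}$ flat, such that:

- **(a)** The scalar energy is $4\pi m/m_0$, the sphere has finite area, and the only deficit angles are the $T_i$.
- **(b)** The monodromy preserves an integral lattice of signature $(p,n)$. It is unimodular in case I, and has $|\det|\le2$ in cases II and III.
- **(c)** The Zariski closure of the monodromy contains $SO(p,n)$. The scalars do not stay in any proper totally geodesic submanifold.

Property (c) excludes solutions obtained by embedding a smaller coset. For $p=2$, cases I and II cover every $n\ge3$. As in [3, 4], the field equations hold away from finitely many cores, where the curvature may diverge but is integrable.

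Several ingredients are known. The local identities of section 2.1 are standard in Hodge theory, and Cecotti [9] used them to solve Einstein–sigma-model equations on Calabi–Yau moduli spaces. Hypergeometric monodromy was determined by Beukers and Heckman [10]. Fuchs, Meiri and Sarnak [11] obtained signature $(1,n)$ by modifying finite hypergeometric groups, and we follow that idea; case III with $p=1$ belongs to their class. Other families of higher real rank appear in [12]. Hypergeometric Hodge numbers, degrees and bases were studied in [13, 14, 15], and we derive the version we need. What is new is the existence of compact solutions with (a)–(c) for unbounded $n$. It rests on families whose energy is independent of $n$ and divides $4\pi$.

Section 2 solves the field equations in terms of a variation of Hodge structure. Section 3 constructs the variations and proves (a)–(c). Section 4 treats particular supergravities, and section 5 concludes.

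## 2. Grassmannian sigma models

We set the Planck mass to one. Let $(v,v')=v^T\eta v'$ be a real symmetric form of signature $(p,n)$, and let $r=p+n$. A point of the coset is a real matrix $C$ with $C^2=1$ and $\eta C$ symmetric and positive definite. The action is

$$S=\int d^Dx\sqrt{-g}\left(\tfrac12R+\tfrac1{16}\operatorname{tr}\partial_MC\,\partial^MC\right).\tag{2.1}$$

For $p=2$ this is the model of [4], with Kähler potential $K=-\ln X^\dagger\eta X$. Here $X^T\eta X=0$, and $\operatorname{Re}X,\operatorname{Im}X$ span the $+1$ eigenspace of $C$. The action is unchanged by $(\eta,C)\to(-\eta,-C)$, which exchanges $p$ and $n$.

The field equations are $\nabla^M(\partial_MC\,C)=0$ and $R_{MN}=-\frac18\operatorname{tr}\partial_MC\,\partial_NC$. For

$$ds^2=dx^\mu dx_\mu+\Omega(z,\bar z)\,dz\,d\bar z,\qquad C=C(z,\bar z),$$

they become

$$\bar\partial(\partial C\,C)+\partial(\bar\partial C\,C)=0,\qquad \operatorname{tr}(\partial C)^2=0,\qquad \partial\bar\partial\ln\Omega=\tfrac18\operatorname{tr}\partial C\,\bar\partial C.\tag{2.2}$$

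The scalar energy per unit brane volume is $E=-2\int\partial\bar\partial\ln\Omega\;d^2x$, with cores and branes omitted from the integral.

### 2.1 Local solutions

We use a variation of Hodge structure, that is, a $z$-dependent splitting $\mathbb C^r=\bigoplus_kH^k$ with the following properties:

- $\overline{H^k}=H^{-k}$.
- The $H^k$ are orthogonal for $(\bar v,v')$, which is positive for odd $k$ and negative for even $k$.
- The spaces $F^k=\bigoplus_{j\ge k}H^j$ vary holomorphically, and $\partial F^k\subset F^{k-1}$.

Set $C=(-1)^{k+1}$ on $H^k$, and use the norm $\|v\|^2=(\bar v,Cv)$. Let the columns of $Y_k$ be a holomorphic frame of $F^k$, and define

$$\Delta_k=|\det Y_k^\dagger\eta Y_k|,\qquad \Pi_k=Y_k(Y_k^\dagger\eta Y_k)^{-1}Y_k^\dagger\eta .$$

We claim that (2.2) is solved by

$$C=-1+4\operatorname{Re}\sum_{k>0\ \rm odd}(\Pi_k-\Pi_{k+1}),\qquad \Omega=|F(z)|^2\prod_{k\ge1}\Delta_k,\tag{2.3}$$

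for any nowhere vanishing holomorphic $F$. The first formula just rewrites the definition of $C$.

Split the derivatives as $\partial=\nabla+\theta$ and $\bar\partial=\bar\nabla+\theta^\dagger$. Here $\nabla,\bar\nabla$ preserve each $H^k$, the map $\theta$ has components $\theta_k:H^k\to H^{k-1}$, and $\theta^\dagger$ is its adjoint. Sorting $[\partial,\bar\partial]=0$ by degree gives

$$[\bar\nabla,\theta]=[\nabla,\theta^\dagger]=0,\qquad[\bar\nabla,\nabla]=[\theta,\theta^\dagger].\tag{2.4}$$

Since $\theta$ anticommutes with $C$, we have $\partial C=2\theta C$ and $\bar\partial C=2\theta^\dagger C$. The left side of the first equation in (2.2) is then $2[\theta^\dagger,\theta]+2[\theta,\theta^\dagger]=0$. The second equation holds because $\theta$ is nilpotent.

Tracing the curvature in (2.4) over $H^j$, $j\ge k$, gives

$$\partial\bar\partial\ln\Delta_k=-\|\theta_k\|^2.\tag{2.5}$$

Reality implies $\|\theta_k\|=\|\theta_{1-k}\|$, so

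$$\tfrac18\operatorname{tr}\partial C\,\bar\partial C=-\tfrac12\operatorname{tr}\theta\theta^\dagger=-\sum_{k\ge1}\|\theta_k\|^2 .$$

Together with (2.5), this is the third equation.

We will need one more consequence of (2.4). If $\sigma$ is a section of $H^k$ with $\bar\nabla\sigma=0$, then $\partial\bar\partial\ln\|\sigma\|^2\ge(\|\theta^\dagger\sigma\|^2-\|\theta\sigma\|^2)/\|\sigma\|^2$. In particular, $\ln\|\sigma\|$ is subharmonic when $\theta\sigma=0$.

### 2.2 Compact transverse space

Suppose the variation lives on the $t$-sphere minus $\{0,1,\infty\}$, with monodromy in $O(p,n)$. Suppose also that $\Omega_0(t)=\prod_{k\ge1}\Delta_k$ is single-valued and satisfies

$$\ln\Omega_0=\begin{cases}O(\ln|\ln|t||),&t\to0,\\ O(1),&t\to1,\\ -2d\ln|t|+O(\ln\ln|t|),&t\to\infty.\end{cases}\tag{2.6}$$

The stringy cosmic string has this behaviour with $d=1/12$.

Write $t=P(z)/Q(z)$ with $P,Q$ coprime polynomials of maximal degree $m$. Place branes of tension $T_i$ at distinct points $z_i$, as in [4]. We take

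$$C=C(t(z)),\qquad \Omega=\Omega_0(t(z))\,|Q(z)|^{-2d}\prod_i|z-z_i|^{-T_i/\pi}.\tag{2.7}$$

This has the form (2.3) away from the branes and from the cores $t(z)\in\{0,1,\infty\}$. The last factor produces the deficit angles $T_i$ required by the brane sources.

At a core $z_0$, remove any brane factor. By (2.5) and (2.6), $\ln\Omega$ is then superharmonic and of size $O(\ln|\ln|z-z_0||)$. Its circular average is a concave, sublinear function of $\ln|z-z_0|$, so its slope tends to zero. Hence the core carries no deficit angle, and the energy near it is finite.

The same argument applies at $z=\infty$ to $\ln\Omega+(2dm+\sum T_i/\pi)\ln|z|$. Stokes' theorem gives $E=2\pi dm$, and the sphere closes with no deficit at infinity when

$$2\pi dm+\sum_iT_i=4\pi.\tag{2.8}$$

Its area is finite when all $T_i<2\pi$. To prove (a), we therefore need variations satisfying (2.6) with $d=2/m_0$.

## 3. Hypergeometric periods and duality groups

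### 3.1 The periods

Let $f(u),g(u)$ be coprime products of cyclotomic polynomials, both of degree $r$, with $f(0)=-g(0)$. Write their roots as $e^{2\pi i\alpha_j}$ and $e^{2\pi i\beta_j}$, and consider

$$\prod_j(\vartheta-\alpha_j)\,y=t\prod_j(\vartheta-\beta_j)\,y,\qquad\vartheta=t\frac d{dt}.\tag{3.1}$$

We use the following facts from [10]. The monodromy representation is irreducible and does not depend on the integer parts of the parameters. Its image $\mathcal G$ preserves a nondegenerate symmetric form. It is generated by the monodromy $A$ at $t=0$ and a reflection at $t=1$,

$$\rho v=v+(v,\delta)\delta,\qquad(\delta,\delta)=-2 .$$

The matrices $A$ and $A\rho$ have characteristic polynomials $f$ and $g$, with one Jordan block for each eigenvalue.

Since $A\rho-A$ has rank one, expanding $\det(u-A\rho)$ gives

$$1-\frac{g(u)}{f(u)}=\sum_{j\ge1}(A^j\delta,\delta)\,u^{-j}.\tag{3.2}$$

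By irreducibility, $\delta,A\delta,\dots,A^{r-1}\delta$ form a basis. Thus (3.2) gives $\eta$ as an explicit integer matrix.

With $\{x\}$ the fractional part, define

$$\psi(x)=\sum_j\big(\{x-\alpha_j\}-\{x-\beta_j\}\big).\tag{3.3}$$

This step function is odd and periodic, with values in $\mathbb Z+\frac12$. It drops by one at each $\alpha$ and rises by one at each $\beta$.

List all the numbers $\alpha_j+\mathbb Z$ and $\beta_j+\mathbb Z$, with multiplicity, in nondecreasing order as $c_i$, $i\in\mathbb Z$. To the gap between $c_i$ and $c_{i+1}$, which may have length zero, attach equation (3.1) with the following parameters: the $\alpha$'s among $c_{i+1},\dots,c_{i+2r}$ and the $\beta$'s among $c_{i-2r+1},\dots,c_i$. Put $\psi_i=\sum_j(\beta_j+1-\alpha_j)$ for these parameters. This is the value of $\psi$ on the gap when the gap has positive length, and it always changes by $\pm1$ from one gap to the next.

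The equation of gap $i$ is solved by the Meijer function

$$G_i(t)=\frac1{2\pi i}\int\prod_j\frac{\Gamma(\alpha_j-s)}{\Gamma(\beta_j+1-s)}\,t^s\,ds,\qquad|t|<1,\tag{3.4}$$

where the contour encloses the poles of the numerators. Near $t=1$, $G_i$ is $(1-t)^{\psi_i-1}$ times a holomorphic function, and there are $r-1$ independent holomorphic solutions [16].

There is a vector $y_i(t)$ with monodromies $A,\rho$ whose components span the solutions. The solution $(y_i,\delta)$ changes sign around $t=1$, so we may normalize it to be $G_i$. Then $y_i$ is given explicitly by

$$(y_i(t),A^{-j}\delta)=G_i(e^{2\pi\sqrt{-1}\,j}t),\qquad j=0,\dots,r-1,\tag{3.5}$$

and near $t=1$,

$$y_i=\text{holomorphic}-\tfrac12G_i\,\delta.\tag{3.6}$$

The recursion of the Gamma function gives

$$y_{i+1}=(\alpha-\vartheta)y_i\ \text{ if }c_{i+1}=\alpha,\qquad y_i=(\beta-\vartheta)y_{i+1}\ \text{ if }c_{i+1}=\beta.\tag{3.7}$$

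### 3.2 Frames and energy

The local system (3.1) carries a polarized variation of Hodge structure, which is unique up to a shift of $k$ and is real [13, 17]. We use two standard results about it [18]. First, flat vectors have norms bounded by powers of $|\ln|t||$ in sectors at $0$ and $\infty$. Second, the variation extends across $w=0$ on the disc $w=\sqrt{1-t}$, where the monodromy is trivial.

On this disc $H^k(-w)=\rho H^k(w)$, so $\delta$ lies in a single $H^k(0)$. We label that space $k=0$. Since $\delta$ is real and of negative square, the conventions of section 2.1 then hold. We write $v^{(k)}$ for the component of $v$ in $H^k$, and $\lesssim$ for a bound up to powers of $|\ln|t||$.

**The vector $\delta$.** We first show that

$$\|\delta^{(k)}\|=O(|w|^{2|k|-1}),\qquad k\neq0.\tag{3.8}$$

For $k\ge1$, $\rho$ acts trivially on $F^k(0)$. By averaging, $F^k$ has a local holomorphic frame of sections with $s(-w)=\rho s(w)$. We claim that every such section satisfies $(s,\delta)=O(w^{2k-1})$.

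The pairing is odd in $w$, which settles $k=1$. For $k\ge2$, the vector $\partial_ws(0)\in F^{k-1}(0)$ is both fixed and reversed by $\rho$, so it vanishes. Hence $w^{-1}\partial_ws$ is a section of $F^{k-1}$ of the same kind, and induction proves the claim. This bounds $\delta^{(-k)}$, and $\delta^{(k)}$ is its conjugate.

**The level of $y_i$.** We next show that

$$y_i\in F^k\quad\text{for }k=\psi_i-\tfrac12.\tag{3.9}$$

Let $l$ be maximal with $y_i\in F^l$ identically, and suppose $l\le k-1$. The sections $\sigma_j=(\vartheta^jy_i)^{(l-j)}$ satisfy $\bar\nabla\sigma_j=0$ and $\sigma_{j+1}=t\theta\sigma_j$. The last nonzero one, $\sigma$, is annihilated by $\theta$, so $\ln\|\sigma\|$ is subharmonic.

By (3.6), near $t=1$ the vector $\vartheta^jy_i$ is a bounded vector plus $O(|w|^{2k-1-2j})\,\delta$. This is bounded for $j\le l$. For $j>l$, (3.8) shows that the second term contributes $O(|w|^{2(k-l-1)})$ to $\sigma_j$. So $\sigma$ is bounded near $t=1$.

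Choose $x$ strictly between the largest $\beta$ and the smallest $\alpha$ of the equation of gap $i$. The exponents of (3.1) show that $\ln\|\sigma\|-x\ln|t|\to-\infty$ at both $0$ and $\infty$. This contradicts the maximum principle and proves (3.9).

**The frames.** Let $\max\psi=\kappa+\frac12$. For $|k|\le\kappa$, call each component $J=(\beta,\alpha)$ of $\{\psi>k\}$, taken modulo 1, an interval of level $k$. It ends with a step of $\psi_i$ from $k+\frac12$ to $k-\frac12$. Let $y_J\in F^k$ be the vector of the gap just before that step. There are $r$ such vectors, one for each $\alpha_j$.

All gaps of $J$ with $\psi_i=k+\frac12$ give the same component $y_i^{(k)}$. Indeed, two successive such gaps are separated by an interval of level $k+1$. By downward induction on $k$, the first and last vectors of that interval agree modulo $F^{k+2}$. Then (3.7) gives agreement modulo $F^{k+1}$ for the two gaps.

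Using the last gap of $J$ at $t=0$ and the first at $t=\infty$, we obtain

$$\|y_J^{(k)}\|\lesssim|t|^\alpha\quad(t\to0),\qquad\|y_J^{(k)}\|\lesssim|t|^\beta\quad(t\to\infty).\tag{3.10}$$

Let $N_k$ be the norm of the wedge product of the $y_J^{(k)}$ of level $k$. By (3.6), their unbounded parts at $t=1$ are all proportional to $\delta^{(k)}$. Hence (3.8) gives

$$N_k=O(|1-t|^{-\nu_k}),\qquad\nu_k=0,\ \tfrac12,\ 1\quad\text{for}\quad k>0,\ k=0,\ k<0.\tag{3.11}$$

Let $W$ be the determinant of all the $y_J$, with right endpoints taken in one period. A root $\alpha$ of multiplicity $\mu$ contributes $y,(\alpha-\vartheta)y,\dots,(\alpha-\vartheta)^{\mu-1}y$. Since $y$ contains a term $t^\alpha\ln^{\mu-1}t$, their leading parts at $t=0$ span the corresponding generalized eigenspace of $A$. Their parts in the eigenspace of another $\alpha'$ start at order $t^{\alpha'}$ if $\alpha'>\alpha$, and at order $t^{\alpha'+1}$ otherwise. The leading matrix is therefore block triangular, and $W=t^{\sum\alpha}(c+O(t))$ with $c\ne0$.

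It follows that $\dim F^k$ is at least the number of intervals of level $\ge k$. Since $\psi$ is odd, levels $k$ and $-k$ have equally many intervals. Also $\dim F^k+\dim F^{1-k}=r$. So all these inequalities are equalities, and $|W|$ is a constant multiple of $\prod_kN_k$.

The total length of all the intervals is

$$\int_0^1\big(\psi+\kappa+\tfrac12\big)\,dx=\kappa+\tfrac12=\sum_k\nu_k .$$

By (3.10) and (3.11), the single-valued holomorphic function $W\,t^{-\sum\alpha}(1-t)^{\kappa+1/2}$ grows at most logarithmically at $0,1,\infty$. It is therefore a nonzero constant.

Thus the $y_J$ form a basis at every $t\ne0,1,\infty$. Moreover, the product of our upper bounds on the $N_k$ is attained. Each of them is then also a lower bound, up to logarithms at $0,\infty$ and up to a constant at $1$.

We take for $Y_k$ the matrix with columns $t^{-\alpha}y_J$, where $J=(\beta,\alpha)$ runs over the intervals of level $\ge k$. Then $\Delta_k$ is single-valued, and it equals $\prod_{j\ge k}N_j^2$ times the corresponding powers of $|t|$. We have proved (2.6), together with

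$$\dim H^k=\#\{\text{intervals of level }k\},\qquad d=\sum_{k\ge1}k\,\ell_k,\tag{3.12}$$

where $\ell_k$ is the length of $\{\psi>k\}$ in one period.

### 3.3 Three families

For an integer $a\ge0$ put

$$f_0=u^{2a+2}+1,\qquad g_0=(u^2-1)(u^{2a}+1),$$

omitting the factor $u^{2a}+1$ when $a=0$. The roots of $f_0$ and $g_0$ interlace, because

$$\frac{2j-1}{2a+2}<\frac{2j-1}{2a}<\frac{2j+1}{2a+2},\qquad1\le j\le a .$$

So their step function $\psi_0$ takes only the values $\pm\frac12$. It has period $\frac12$ and is odd, whence $\psi_0(\frac12-x)=-\psi_0(x)$.

We now choose $f$ and $g$. In each case $\psi=\psi_0+\chi$, where $\chi$ is odd and is specified by its positive values.

- **Case I**, $n=p+2a+2$:
$$f=f_0\,(u^{2q}+u^q+1)^2,\qquad g=g_0\,(u^{2q}-u^q+1)^2 .$$
Here $\chi=2$ where $\{qx\}\in(\frac16,\frac13)$.

- **Case II**, $n=p+2a+1$:
$$f=\frac{f_0\,(u^q+1)^4}{u+1},\qquad g=\frac{g_0\,(u^q-1)^4}{u+1}.$$
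Here $\chi=2$ where $\{qx\}\in(0,\frac12)$.

- **Case III**, $n=p+2a+1$:
$$f=\frac{f_0\,(u^q+1)^2}{u+1},\qquad g=\frac{g_0\,(u^q-1)^2}{u+1}.$$
Here $\chi=1$ where $\{qx\}\in(0,\frac12)$.

In each case $r=p+n$ and $f(0)=-g(0)=1$. The roots of $u^{2a}+1$ and $u^{2a+2}+1$ have order divisible by four, while all other roots satisfy $u^{6q}=1$ with $q$ odd. Coprimality of $f$ and $g$ follows by inspection.

The set $U=\{\chi>0\}$ consists of $q$ intervals, of total length $\ell=\frac16$ in case I and $\ell=\frac12$ otherwise. Since $q$ is odd, $x\to\frac12-x$ preserves $U$. It also reverses the sign of $\psi_0$. Therefore $\psi_0=+\frac12$ on exactly half of $U$, whatever the value of $a$. This is why the energy does not depend on $n$.

In cases I and II we have $\kappa=2$ and $\{\psi>1\}=U$, and $\{\psi>2\}$ is half of $U$. By (3.12), $\dim H^{\pm1}=q$, so the signature is $(p,n)$, and $d=\ell+2(\ell/2)=2\ell$.

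In case III we have $\kappa=1$ and $\{\psi>0\}=U$, and $\{\psi>1\}$ is half of $U$. Then $\dim H^0=q$ and $d=\ell/2$. The signature is $(p,n)$ after the sign change $(\eta,C)\to(-\eta,-C)$.

The three values are

$$d=\tfrac13,\quad 1,\quad\tfrac14 .\tag{3.13}$$

They equal $2/m_0$, so (2.7) and (2.8) prove (a).

### 3.4 The duality group

**Integrality.** The vectors $A^j\delta$ span an integral $\mathcal G$-invariant lattice $\Lambda_0\cong\mathbb Z[u]/(f)$, as in [19]. Let $\varepsilon(h)$ be the coefficient of $u^{r-1}$ in the remainder of $h$ modulo $f$. The pairing $\varepsilon(hh')$ is unimodular, and (3.2) reads $(h(A)\delta,\delta)=-\varepsilon(u^{-1}gh)$. Hence

$$\Lambda_0^\vee/\Lambda_0\cong\mathbb Z[u]/(f,g),\tag{3.14}$$

a group of order $|\operatorname{Res}(f,g)|$.

The reflection $\rho$ preserves every lattice between $\Lambda_0$ and $\Lambda_0^\vee$. Choose a maximal $A$-invariant integral lattice $\Lambda\supset\Lambda_0$. It is $\mathcal G$-invariant, and we determine $\mathcal D=\Lambda^\vee/\Lambda$ by a Witt group argument of the kind used in [20].

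By maximality, $\mathcal D$ has no nonzero isotropic $\mathbb Z[u]$-submodule. Every simple submodule is thus nondegenerate and splits off. So $\mathcal D$ is a sum of fields $\mathbb Z[u]/\mathfrak m$, with $\mathfrak m\supset(f,g)$ invariant under $u\to1/u$. Since $\Lambda/\Lambda_0$ and $\Lambda_0^\vee/\Lambda^\vee$ are dual, the multiplicity of $\mathfrak m$ in $\mathcal D$ has the same parity as the length of (3.14) at $\mathfrak m$.

In odd characteristic, the argument on orders of roots in section 3.3 still applies. The only common root of $f$ and $g$ occurs in case I, at $u=1$ in characteristic 3. There $g$ has a simple root and $f(1)=18$, so the 3-part of (3.14) is $\mathbb Z/9$. A semisimple subquotient of $\mathbb Z/9$ of even length is zero. Hence $\mathcal D$ has no odd part.

In characteristic 2, the $\mathfrak m$-part of $\mathcal D$ is a Hermitian space over a finite field or a symmetric bilinear space over $\mathbb F_2$. In dimension at least two such a space has an isotropic vector. So each multiplicity is 0 or 1, and is fixed by parity.

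The length at $\mathfrak m$ is an intersection multiplicity, additive in the factors of $f$ and of $g$. We may therefore discard square factors. This leaves $(f_0,g_0)$ in case I, and $((u+1)f_0,\ g_0/(u+1))$ in the other cases. Because $f_0-u^2(u^{2a}+1)=1-u^2$, these pairs meet in characteristic 2 only at $u=1$. Thus $|\mathcal D|\le2$.

In case I, $|\operatorname{Res}(f,g)|$ is a square, since $f_0$ and $g_0$ are polynomials in $u^2$. Then $|\mathcal D|$ is a square, so $|\mathcal D|=1$. This proves (b).

In case I the lattice can be identified from the classification of indefinite unimodular lattices [21]. If $8\nmid n-p$, it is $\mathbb Z^{p+n}$ with $\eta=\operatorname{diag}(+1,\dots,-1)$.

If $8\mid n-p$ and $t(z)$ is the square of a rational function, we may use the even unimodular lattice $II_{p,n}$. Indeed, if $\Lambda$ is odd, its even sublattice lies in exactly two even unimodular lattices, which $\mathcal G$ permutes. Each is preserved by $A^2$, $\rho$ and $A\rho A^{-1}$. These generate a group containing the monodromy of the solution.

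**Density.** By Theorems 5.3 and 5.8 of [10], $\mathcal G$ is primitive unless one of the following holds:

- multiplication by a root of unity $\zeta\ne1$ preserves the roots of both $f$ and $g$, with multiplicities;
- one of $f,g$ has the form $u^r-c$.

By Theorem 6.5 of [10], a primitive orthogonal hypergeometric group that is infinite modulo scalars is Zariski dense in the orthogonal group.

None of our polynomials has the form $u^r-c$. In cases II and III, $1$ is the unique root of $g$ of highest multiplicity, which forces $\zeta=1$. In case I, invariance of the double roots of $g$ gives $\zeta^q=1$. Invariance of the simple roots makes $\zeta$ a root of $g_0$, and the only such root of odd order is $1$. Finally, $g$ has a repeated root, so $A\rho$ has a nontrivial Jordan block and infinite order modulo scalars.

Hence $\mathcal G$ is Zariski dense. The monodromy of (2.7) has finite index in $\mathcal G$, so its closure contains $SO(p,n)$.

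Now consider the smallest complete totally geodesic submanifold containing all values of $C$. It is invariant under the monodromy. By density, its transvections generate an ideal of $\mathfrak{so}(p,n)$. This algebra is simple in all our cases, and the ideal is nonzero because $E>0$. The submanifold is therefore the whole coset, which proves (c).

## 4. Application to supergravity theories

Ungauged half-maximal supergravity with $n$ vector multiplets reduces consistently to (2.1), with $p=10-D$. One sets the fermions and form fields to zero and keeps the dilaton, or the axion-dilaton in $D=4$, constant.

### 4.1 String solutions in $D=4$, $\mathcal N=4$ supergravity

Here $p=6$ and $q=3$, so cases I and II give compact solutions for every $n\ge7$. For the heterotic string on $T^6$, $n=22$ and

$$f=(u^{16}+1)(u^6+u^3+1)^2,\qquad g=(u^{14}+1)(u^2-1)(u^6-u^3+1)^2 .$$

The intervals of level 1 are

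$$\left(\tfrac1{18},\tfrac19\right),\quad\left(\tfrac7{18},\tfrac49\right),\quad\left(\tfrac{13}{18},\tfrac79\right),$$

of total length $\frac16$. Those of level 2 are

$$\left(\tfrac1{18},\tfrac3{32}\right),\quad\left(\tfrac3{28},\tfrac19\right),\quad\left(\tfrac{11}{28},\tfrac{13}{32}\right),\quad\left(\tfrac34,\tfrac79\right),$$

of total length $\frac1{12}$. The Hodge numbers are thus $(4,3,14,3,4)$, and $d=\frac13$ as in (3.13).

Taking $t=z^6$ gives

$$ds^2=dx^\mu dx_\mu+\Delta_1(z^6)\,\Delta_2(z^6)\,dz\,d\bar z.\tag{4.1}$$

This sphere has energy $4\pi$ and no brane sources. Its eight cores lie at $0$, $\infty$ and the sixth roots of unity. The monodromy lies in the T-duality group $O(II_{6,22})$, and no proper totally geodesic subspace of the 132-dimensional coset contains the solution. The $\mathcal N=4$ solutions of [4] use only its $SO(2,2)$ subcoset, together with the axion-dilaton.

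### 4.2 String solutions in $D=4$, $\mathcal N=2$ supergravities

For the classical special Kähler manifolds $\frac{SL(2,\mathbb R)}{U(1)}\times\frac{SO(2,n)}{SO(2)\times SO(n)}$, we keep the first modulus constant and take $p=2$. The polynomials are

$$\begin{aligned}n\ge4\text{ even}:&\quad f=(u^{n-2}+1)(u^2+u+1)^2,&&g=(u^{n-4}+1)(u^2-1)(u^2-u+1)^2,\\ n\ge3\text{ odd}:&\quad f=(u^{n-1}+1)(u+1)^3,&&g=(u^{n-3}+1)(u-1)^5,\end{aligned}$$

with a factor $u^0+1$ omitted. There is one column $y$ of level 1. In the variables of [4], the solution is

$$X=(1-\Pi_2)\,y,\qquad\Omega=e^{-K}\,\Delta_2^{\,2}\,|Q(z)|^{-2d}\prod_i|z-z_i|^{-T_i/\pi}.\tag{4.2}$$

No branes are needed when $t(z)$ has degree 6 for even $n$, or degree 2 for odd $n$.

The factor $\Delta_2^2$ is the departure from the holomorphic formula $\Omega=e^{-K}|F|^2$. Since $\ell_1,\ell_2>0$, equation (2.5) shows that neither $\theta_1$ nor $\theta_2$ vanishes identically. So $\partial X$ has a component in $H^0$ and $\bar\partial X$ has one in $H^2$. The scalars are neither holomorphic nor antiholomorphic.

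### 4.3 Brane solutions in $D=7,8,9$ supergravity

In eight dimensions $p=2$, and (4.2) describes flat five-branes on $S^2$ for every $n\ge3$. Case III gives compactifications of the $D=9$ theory for every even $n\ge2$, and of the $D=7$ theory for every even $n\ge4$.

The intersecting five-branes of [4], constructed there for $n=2$, also extend. For even $n\ge4$, write $n=n_1+n_2$ with $n_1,n_2$ positive and even. Take case III solutions $(C_1,\Omega_1)$ and $(C_2,\Omega_2)$ of signatures $(1,n_1)$ and $(1,n_2)$, and set

$$C=C_1(z,\bar z)\oplus C_2(z',\bar z'),\qquad ds^2=dx^\mu dx_\mu+\Omega_1\,dz\,d\bar z+\Omega_2\,dz'd\bar z'.\tag{4.3}$$

The mixed components of both $R_{MN}$ and $\operatorname{tr}\partial_MC\,\partial_NC$ vanish, and the other equations hold block by block. This gives $M^4\times S^2\times S^2$, with no brane sources when both rational maps have degree 8. Here the monodromy lies in $O(1,n_1)\times O(1,n_2)$, and (c) holds for each factor.

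## 5. Conclusions

Explicit finite-energy flat compactifications with integral, Zariski-dense monodromy exist for the cosets $SO(2,n)/SO(2)\times SO(n)$ with every $n\ge3$. They are given by (2.3), (2.7), (3.4) and (3.5), with the polynomials of section 3.3, and no automorphic form on the coset is needed. The energy per sheet is $2\pi/3$ for even $n$ and $2\pi$ for odd $n$, so the sphere can always be closed by the scalars alone. The same formulas cover $SO(6,n)$ for $n\ge7$, and $SO(p,n)$ for odd $p$ and even $n>p$.

These are solutions of the classical two-derivative theory. We do not claim that they are supersymmetric or stable, or that their cores have a resolution in string theory. We have also not decided whether the monodromy has finite index in the duality group, or whether holomorphic solutions with the same properties exist for large $n$.
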